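\documentclass[runningheads]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\U}{{\cal U}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Sym}{{\mbox{\sf Sym}}}
\newcommand{\dep}{{\mbox{\sf d}}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\LO}{\Lambda^{O(1)}}
\newcommand{\dom}{\unrhd}
\newcommand{\isdom}{\unlhd}
\newcommand{\ipr}[2]{\langle{#1},{#2}\rangle}

\begin{document}

\title{Small sets of permutations with prescribed transitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{SMALL TRANSITIVE SETS}
\institute{}
\maketitle

\begin{abstract}
Let $\la$ be a partition of $n$. A set $D\subseteq S_n$ is {\em
$\la$-transitive} if it carries each ordered set partition of shape $\la$ to
each other one equally often. Martin and Sagan proved that the shapes for
which $D$ is transitive are closed upwards in dominance order, and that the
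corresponding multinomial coefficients divide $|D|$.

We prove a converse. If the shapes concerned have first part at least $n-t$,
then these are the only restrictions, provided that $|D|$ and $n!-|D|$ are at
least $n^{2t}(t\log n)^{ct}$, where $c$ is an absolute constant. In
particular, for $t=n^{o(1)}$ there are $t$-transitive sets of size
$n^{(2+o(1))t}$. The best previous bound, due to Kuperberg, Lovett and Peled,
was $(Cn)^{Ct}$ for a large constant $C$, and its proof gave no efficient way
to find the set. Our sets can be found by a randomized algorithm in expected
time polynomial in their size.
\end{abstract}

\section{Introduction}
\label{Sec:intro}

Fix an integer $n\ge2$ and write $\Omega=\{1,\ldots,n\}$. For a partition $\la$
of $n$, a {\em tabloid of shape $\la$} is an ordered partition of $\Omega$ into
rows of sizes $\la_1,\la_2,\ldots$. The number of these tabloids is the
multinomial coefficient $\binom n\la$. A non-empty set $D\subseteq S_n$ is {\em
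$\la$-transitive} if the number of its elements taking $P$ to $P'$ is the same
for all tabloids $P,P'$ of shape $\la$. The shapes $(n-t,1^t)$ and $(n-t,t)$
give the {\em $t$-transitive} and the {\em $t$-homogeneous} sets. We write
$\mu\dom\la$ if $\mu_1+\cdots+\mu_i\ge\la_1+\cdots+\la_i$ for all $i$. Martin
and Sagan introduced $\la$-transitivity and extended a theorem of Livingstone
and Wagner~\cite{livwag} as follows.

\begin{theorem}[\cite{ms}]
\label{Tms}
If $D$ is $\la$-transitive and $\mu\dom\la$, then $D$ is $\mu$-transitive and
$\binom n\mu$ divides $|D|$. \qed
\end{theorem}

They also constructed $t$-transitive sets of size $O_t(n!/n)$ for infinitely
many $n$. Finucane, Peled and Yaari~\cite{fpy} later obtained size $t^{2n}$ for
infinitely many $n$ and $t$. The strongest general existence theorem known to
us is the following one.

\begin{theorem}[Kuperberg, Lovett and Peled \cite{klp}]
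\label{Tklp}
There is an absolute constant $C$ such that, for $1\le t\le n$, the group $S_n$
contains a $t$-transitive set of size at most $(Cn)^{Ct}$. \qed
\end{theorem}

Their proof uses a local central limit theorem and yields no efficient
algorithm. It needs the size to exceed the sixth power of the number of
independent linear constraints, and for fixed $t$ that number has order
$n^{2t}$. If the permutations may carry unequal weights, then
Carath\'eodory's theorem shows that $n^{2t}$ of them suffice; see Alon and
Lovett~\cite{alonlovett} for this relaxed problem.

We will show that Theorem~\ref{Tms} has a converse, and that the converse holds
almost down to the Carath\'eodory bound. The {\em depth} of $\mu$ is
$\dep(\mu)=n-\mu_1$. A {\em filter} is a non-empty set $\U$ of partitions of
$n$ such that $\la\in\U$ and $\mu\dom\la$ imply $\mu\in\U$. Let $\U(D)$ be the
set of all $\la$ for which $D$ is $\la$-transitive. By Theorem~\ref{Tms}, this
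is a filter. Logarithms are to base $2$.

\begin{theorem}
\label{Tmain}
There is an absolute constant $c$ with the following property. Let $t\ge1$, let
$\U$ be a filter whose members have depth at most $t$, and let $N$ be an
integer with
\begin{equation}\label{Erange}
\min(N,\,n!-N)\ \ge\ n^{2t}(t\log n)^{ct}.
\end{equation}
Then there is a set $D\subseteq S_n$ with $|D|=N$ and $\U(D)=\U$ if and only if
$\binom n\mu$ divides $N$ for every $\mu\in\U$. When $D$ exists, a randomized
algorithm finds such a set in expected time $N^{O(1)}$.
\end{theorem}

This contains Theorem~\ref{Tklp}, and it lowers the exponent to $(2+o(1))t$
whenever $t=n^{o(1)}$. For fixed $t$ the known lower bound has order $n^t$, and
we do not close the remaining gap.

Only the sufficiency of the divisibility conditions needs proof. We reserve in
advance many small cosets, called switches, and each of them will contribute
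one of its two halves to $D$. The error left by the other permutations is
cancelled by giving fractional values to a first family of switches. Rounding
these values leaves a smaller error, which is passed to a finer family, and so
on. A last, structured family removes the error exactly. This is done for one
depth at a time.

Several ingredients come from earlier work. Reserving structures that later
correct an error is the absorption method, used for block designs by
Keevash~\cite{keevash} and by Glock, K\"uhn, Lo and Osthus~\cite{gklo}. The
importance of short integer relations, and the use of antisymmetrizers to
obtain them, appear in~\cite{klp}. Lemma~\ref{Lbasis} is a form of Murphy's
standard basis~\cite{murphy}. Our rounding tool is the Gram--Schmidt walk of
Bansal, Dadush, Garg and Lovett~\cite{bdgl}.

\section{The group algebra and switches}
\label{Sec:algebra}

Fix $t$ and $\U$. We assume that $n$ is large and that $n\ge20t$. In
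Section~\ref{Sec:random} we will see that (\ref{Erange}) forces this. Put
$$\ell=\lceil\log n\rceil,\qquad \La=(t\ell)^t.$$
Implied constants in the proof are absolute. For example, $2^t$, $(6t)!$ and
$\ell^t$ are all at most $\LO$.

We give $\R S_n$ the inner product in which the permutations are orthonormal,
and we write $\one$ for the sum of all permutations. Let $S^\mu$ be the Specht
module, with character $\chi^\mu$ and degree $f_\mu$. Let $E_\mu$ be the
corresponding central idempotent, which is the orthogonal projection onto a
two-sided ideal $V_\mu$. Let $M^\mu$ be the permutation module on tabloids of
shape $\mu$, and let $\rho_\mu(x)$ be the matrix of $x\in\R S_n$ on $M^\mu$.
Thus $D$ is $\mu$-transitive exactly when $\rho_\mu$ takes its indicator vector
to a matrix with equal entries.

For a tableau $T$, let $\kappa_T$ be the signed sum of its column group, and
let $e_T=\kappa_T\{T\}$ be its polytabloid. We need three standard
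facts~\cite[Chapter~2]{sagan}.
\begin{description}
\item[(R1)] We have $M^\mu\cong\bigoplus_{\nu\dom\mu}K_{\nu\mu}S^\nu$, where
these Kostka numbers are positive and $K_{\mu\mu}=1$. So $\rho_\mu(x)=0$ if and
only if $E_\nu x=0$ for all $\nu\dom\mu$.
\item[(R2)] If $T$ has shape $\mu$, then $\rho_\mu(g\kappa_T)=e_{gT}e_T^\top$.
Also $\rho_\nu(g\kappa_T)=0$ unless $\nu\isdom\mu$. Hence
$E_\nu g\kappa_T$ is zero unless $\nu\isdom\mu$, and is non-zero for $\nu=\mu$.
\item[(R3)] The standard polytabloids form a basis of $S^\mu$. There is a total
order on tabloids in which, for each standard $T$, the largest tabloid in $e_T$
is $\{T\}$, with coefficient $1$.
\end{description}

Let $E=\sum_{\mu\in\U}E_\mu$, let $V$ be its image, and put
$\phi=\sqrt{n!}\,E$. Since $V$ acts faithfully on $M^{(n-t,1^t)}$, we have
\begin{equation}\label{Enorm}
\|\phi(g)\|^2=\dim V\le n^{2t}\quad(g\in S_n),\qquad
\sum_{g\in S_n}\phi(g)\phi(g)^\top=n!\,E .
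\end{equation}
Put $p=N/n!$. Our main task is to find a 01-vector $x$ with $\phi(x-p\one)=0$.

Let $\U_j$ consist of the members of $\U$ of depth $j$. Let $V_{\ge j}$ be the
sum of the $V_\mu$ with $\mu\in\U$ and $\dep(\mu)\ge j$, and define
$$\beta_j(x)=\bigl(\rho_\mu(x)\bigr)_{\mu\in\U_j}.$$
By (R1), $\beta_j(x)$ depends only on $\phi(x)$. Moreover, if
$\phi(x)\in V_{\ge j}$, then
\begin{equation}\label{Ebeta}
\beta_j(x)=0\iff\phi(x)\in V_{\ge j+1}.
\end{equation}

A {\em switch} is an element $s=g\sum_{k\in C}\epsilon(k)k$, where $g\in S_n$,
$C\le S_n$, and $\epsilon:C\to\{\pm1\}$ is a homomorphism. We write $|s|$ for
the indicator vector of its support $gC$. For either sign $\xi$, the vector
$\frac12(|s|+\xi s)$ is a 01-vector. Every switch used below has support of
size at most $\LO$.

\section{Column switches}
\label{Sec:column}

A {\em column switch} is a switch of the form $g\kappa_T$. In this section we
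fix $0\le j\le t$, write $\beta=\beta_j$, and take $T$ of depth $j$. Then
$\phi(g\kappa_T)\in V_{\ge j}$ by (R2).

Let $I_1,\ldots,I_r$ be the columns of $T$ of length at least two, regarded as
ordered lists, and let $J_i=gI_i$. The {\em type} of the switch is
$$\theta=(I_1,\ldots,I_r\mid J_1,\ldots,J_r).$$
We have $\sum_i(|I_i|-1)=j$, so the lists $I_i$ contain $j+r\le2t$ points in
all. For $j=0$ there is a single, empty, type.

The {\em profile} of $x\in\R S_n$ is the polynomial in commuting variables
$$\sum_{g\in S_n}x(g)\sum_{U\subseteq\Omega,\ |U|=j}\ \prod_{u\in U}X_{u,g(u)}.$$
If $\dep(\mu)=j$, then each entry of $\rho_\mu(x)$ is a sum of coefficients of
the profile, and each coefficient enters at most $j!$ entries. For lists $I,J$
of equal length, let $[I|J]$ be the sum of all cofactors of the matrix
$(X_{uv})_{u\in I,v\in J}$. Let $I^{i\to z}$ be $I$ with its $i$th entry
replaced by $z$.

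\begin{lemma}
\label{Lprofile}
A switch of type $\theta$ has profile $\prod_i[I_i|J_i]$. For $z\notin I$,
\begin{equation}\label{Eexchange}
[I|J]=\sum_i[I^{i\to z}|J],
\end{equation}
and the corresponding identity holds for $J$.
\end{lemma}

\begin{proof}
If $U$ omits two points of one column of $T$, then its terms cancel in pairs.
As $|U|=j$, each remaining $U$ consists of all but one point of each $I_i$. The
sum over the column group now factors as stated.

Write $J=(v_1,\ldots,v_k)$. The sum of the cofactors of a matrix is the change
in its determinant when $1$ is added to every entry. Subtracting the first
column from the others shows that $[I|J]$ is the determinant with rows
$$(1,\ X_{uv_2}-X_{uv_1},\ \ldots,\ X_{uv_k}-X_{uv_1}),\qquad u\in I.$$
Express the row belonging to $z$ in terms of these rows by Cramer's rule, and
compare first coordinates. This gives (\ref{Eexchange}). Transposition gives
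the identity for $J$. \qed
\end{proof}

So all switches $s$ of type $\theta$ have the same value $\beta(s)$, which we
denote by $\beta(\theta)$. It is an integer vector with
$\|\beta(\theta)\|_1\le\LO$. We extend $\beta$ linearly to formal combinations
of types, and call an element of its kernel a {\em relation}.

A type is {\em standard} if it is the type of $g\kappa_T$, where $T$ and $gT$
are standard tableaux with shape in $\U_j$. A type or a profile {\em lies in}
$A\subseteq\Omega$ if it involves only points of $A$.

\begin{lemma}
\label{Lbasis}
The vectors $\beta(\theta)$ with $\theta$ standard are linearly independent. If
$\phi(x)\in V_{\ge j}$, then $\beta(x)$ is a combination of them, and the
following hold.
\begin{description}
\item[(a)] If $\beta(x)$ is integral, then the coefficients are integers.
\item[(b)] If the profile of $x$ lies in $A\supseteq\{1,\ldots,2t\}$, then only
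types lying in $A$ occur.
\end{description}
\end{lemma}

\begin{proof}
Given a non-trivial combination of standard types, choose a maximal shape $\mu$
occurring in it. The $\rho_\mu$-component of its image is non-zero by (R2) and
(R3). This proves independence.

Run through $\U_j$ in an order in which $\nu$ precedes $\mu$ whenever
$\nu\rhd\mu$. On reaching $\mu$ we may suppose that $E_\nu x=0$ for all
$\nu\rhd\mu$. By (R1), the rows and columns of $\rho_\mu(x)$ lie in $S^\mu$, so
$$\rho_\mu(x)=\sum_{T',T\ \rm standard}a_{T'T}\,e_{T'}e_T^\top .$$
If $\rho_\mu(x)$ is integral, then so are the $a_{T'T}$, by the triangularity
in (R3). Subtract from $x$ the corresponding combination of standard switches.
By (R2) this makes $E_\mu x=0$ and leaves the earlier components unchanged. It
also preserves the integrality of $\beta(x)$. At the end $\beta(x)=0$, which
proves the spanning statement and (a).

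For (b), call a tabloid {\em local} if all its rows below the first lie in $A$.
The rows and columns of $\rho_\mu(x)$ are supported on local tabloids. Suppose
that $T$ is standard and $\{T\}$ is local. The first $\mu_2$ entries of its top
row are at most $j+\mu_2\le2t$. So all its columns of length at least two lie
in $A$, and $e_T$ is supported on local tabloids. By repeatedly removing the
largest tabloid, as (R3) allows, we see that every vector of $S^\mu$ supported
on local tabloids is a combination of such $e_T$. Hence only types lying in $A$
are subtracted, and the profile continues to lie in $A$. \qed
\end{proof}

\begin{lemma}
\label{Lshort}
The space of relations is spanned by integer vectors of $\ell_1$-norm at most
$\LO$.
\end{lemma}

\begin{proof}
Lemma~\ref{Lbasis} gives, for each type $\theta$, a relation expressing
$\theta$ in terms of standard types. These relations span all relations, by
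independence. By part (b), each involves only types lying in some set $A$ with
$|A|\le6t$. So it is enough to treat the relations among the types lying in one
such $A$.

The group $H=\Sym(A)\times\Sym(A)$ has order at most $\LO$, and it permutes
these types through $s\mapsto gsg'^{-1}$. It also permutes the coordinates of
the target of $\beta$, and $\beta$ is $H$-equivariant. Each of the types is
realized by a switch in $\R\Sym(A)$. Since $\R\Sym(A)$ is a multiplicity-free
$H$-module, so is the image of the span of these types under $\beta$.

Let $\gamma$ be an irreducible character of $H$, and let $Y$ be the
$\gamma$-isotypic part of the span of the types. It is spanned by the integer
vectors $y_\theta=\sum_{h\in H}\gamma(h)h\theta$, of $\ell_1$-norm at most
$|H|^2$. We need only span $Y\cap\ker\beta$. If $\beta(Y)=0$, the $y_\theta$ do
this. Otherwise $\beta(Y)$ is irreducible, and we fix $y_*$ among the
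$y_\theta$ with $v=\beta(y_*)\ne0$. Schur's lemma gives
$$\gamma(1)\sum_{h\in H}\ipr{w}{hv}\,hv=|H|\,\|v\|^2\,w\qquad(w\in\beta(Y)).$$
Therefore the linear map
$$y\ \longmapsto\ |H|\,\|v\|^2\,y-\gamma(1)\sum_{h\in H}\ipr{\beta(y)}{hv}\,hy_*$$
sends $Y$ into $Y\cap\ker\beta$, and it is a non-zero scalar on that subspace.
The images of the $y_\theta$ thus span $Y\cap\ker\beta$. They are integer
vectors of $\ell_1$-norm at most $\LO$. \qed
\end{proof}

The standard types cannot be used directly in our construction, because too
many of their switches agree on the first few points. We replace them by a
family that is more evenly spread.

Divide $\Omega$ into bags of sizes between $2t+1$ and $4t+1$, and identify the
bags with the nodes of a balanced binary tree. Call two distinct points {\em
adjacent} if their bags are equal or are neighbours in the tree. Each point is
adjacent to at most $20t$ others. Any two points are joined by a path of length
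at most $2\ell$ whose interior avoids any prescribed set of $2t$ points. Put
$Z=\{1,\ldots,2t+1\}$. A type is {\em special} if every $I_i$ contains two
adjacent points and every $J_i$ meets $Z$.

\begin{lemma}
\label{Lspecial}
For each type $\theta$ there is an integer combination $R\theta$ of special
types with $\beta(R\theta)=\beta(\theta)$ and $\|R\theta\|_1\le\LO$. The
relations among special types are spanned by integer relations among special
types of $\ell_1$-norm at most $\LO$.
\end{lemma}

\begin{proof}
We repair the lists one at a time, in every term obtained so far. If $J_i$
misses $Z$, apply the exchange identity with a point $z\in Z$ that lies in none
of $J_1,\ldots,J_r$. This gives at most $t+1$ types, and in each of them $J_i$
meets $Z$.

If $I_i=(u_1,u_2,\ldots)$ has no adjacent pair, take a path
$u_1,z_1,\ldots,z_k,u_2$ with $k<2\ell$ whose interior avoids $I_1,\ldots,I_r$.
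Apply (\ref{Eexchange}) with $z_1$. Every term contains the adjacent pair
$u_1,z_1$, except the one with list $(z_1,u_2,\ldots)$. Apply (\ref{Eexchange})
to that term with $z_2$, and continue along the path. The last list
$(z_k,u_2,\ldots)$ also contains an adjacent pair. This gives $O(t\ell)$ types.
Since $r\le t$, the total number of terms is at most $\LO$.

The linear map $R$ so defined fixes each special type. Hence it maps the space
of all relations onto the space of relations among special types. Now apply
Lemma~\ref{Lshort}. \qed
\end{proof}

A {\em random switch of type $\theta$} is $g\kappa_T$, where $T$ has long
columns $I_1,\ldots,I_r$ and $g$ is uniform subject to $gI_i=J_i$ for all $i$.

\begin{lemma}
\label{Lspread}
Let $s_\theta$ be a random switch of type $\theta$. Every entry of
$\sum_{\theta\ \rm special}\Ex|s_\theta|$ is at most $\LO n^{2j}/n!$.
\end{lemma}

\begin{proof}
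The entry of $\Ex|s_\theta|$ at $g$ is $1/(n-j-r)!\le n^{j+r}/n!$ if $g$ maps
each $I_i$ onto $J_i$ as a set, and is zero otherwise. Fix $g$ and the lengths
of the lists. For a special type to contribute, each $I_i$ must contain an
adjacent pair and a point of $g^{-1}Z$. Whether or not that point belongs to
the pair, there are at most $(2t)^{O(1)}n^{|I_i|-2}$ such lists. The list $J_i$
is then determined up to order. Since $\sum_i(|I_i|-2)=j-r$, at most
$\LO n^{j-r}$ types contribute. There are at most $2^t$ choices for the
lengths. \qed
\end{proof}

\section{Block switches}
\label{Sec:block}

Let $m_0$ be the power of two with $n/(4t)<m_0\le n/(2t)$. For $0\le j\le t$
and $1\le m\le m_0$, choose involutions $\tau_1,\ldots,\tau_j$ with disjoint
supports, each a product of $m$ disjoint transpositions, and put
$$b=(1-\tau_1)\cdots(1-\tau_j).$$
A {\em random block switch of depth $j$ and width $m$} is $s=gbh$, where
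$g,h\in S_n$ are independent and uniform. It satisfies $\Ex|s|=(2^j/n!)\one$.
When $m=1$ it is a column switch of depth $j$. We use $\preceq$ for the
positive semi-definite order.

\begin{lemma}
\label{Lblock}
For such a switch we have $\phi(s)\in V_{\ge j}$ and
$$\|\phi(s)\|^2\le\LO n^{2t}(m/n)^j,\qquad
\Ex\,\phi(s)\phi(s)^\top\succeq(4t)^{-t}(m/n)^jI\quad\mbox{on }V_{\ge j}.$$
\end{lemma}

\begin{proof}
Consider more generally $b'=(1-\tau_1)\cdots(1-\tau_i)$, where $i\le t$ and the
involutions have disjoint supports of sizes $2m_1,\ldots,2m_i$. If the lower
rows of a tabloid miss one of the supports, then $b'$ annihilates it. So $b'$
annihilates $M^\nu$ when $\dep(\nu)<i$. This proves the first assertion.

Write $\bar\nu$ for $\nu$ without its first part. If $\dep(\nu)=i$, then the
diagonal entry of $\rho_\nu(b')$ is $1$ at tabloids with one lower point in
each support, and is $0$ elsewhere. So its trace is
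$\dim M^{\bar\nu}\prod_k2m_k$. For $\mu$ and $\nu$ of depth $i$ we have
$K_{\mu\nu}=K_{\bar\mu\bar\nu}$. Comparing (R1) for $S_n$ and for $S_i$, and
using the unitriangularity of the Kostka matrix, we find
\begin{equation}\label{Echar}
\chi^\mu(b')=f_{\bar\mu}\prod_{k=1}^i2m_k\qquad(\dep(\mu)=i).
\end{equation}

The element $2^{-j}b$ acts as an orthogonal projection, so $\chi^\mu(b)\ge0$
and $n!\|E_\mu s\|^2=2^jf_\mu\chi^\mu(b)$. Every $S^\mu$ with $\mu\in\U$ occurs
in $M^{(n-t,1^t)}$, and $f_\mu\le n^{\dep(\mu)}$. Hence $\|\phi(s)\|^2$ is at
most $2^jn^t$ times the trace of $b$ on ordered $t$-tuples. Only tuples meeting
all $j$ supports contribute to this trace, and there are at most
$(2mt)^jn^{t-j}$ of them. Each contributes at most $2^j$, which gives the upper
bound.

The operator $\Ex\,\phi(s)\phi(s)^\top$ commutes with $S_n\times S_n$, for
which the $V_\mu$ are pairwise non-isomorphic irreducible modules. Taking
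traces shows that it is the scalar $2^j\chi^\mu(b)/f_\mu$ on $V_\mu$ for
$\mu\in\U$. Suppose that $\dep(\mu)=i\ge j$. Extend $b$ to $b'$ by $i-j$
further factors of width $m_0$, which is possible since $2m_0t\le n$. Then
$2^{-i}b'\preceq2^{-j}b$, so (\ref{Echar}) gives
$\chi^\mu(b)\ge m^jm_0^{i-j}$. The scalar is therefore at least
$m^jm_0^{i-j}/n^i\ge(4t)^{-t}(m/n)^j$. \qed
\end{proof}

\section{A random supply of switches}
\label{Sec:random}

Let $a$ be a large absolute integer constant, and put
$$q=2\La^a,\qquad L=n^{2t}\La^{3a},\qquad Q=n^{2t}\La^{4a}.$$
The exponents written $O(1)$ never depend on $a$. We choose $c$ much larger
than $a$.

Condition (\ref{Erange}) cannot hold for $n=2$. For $n\ge3$ it gives
$n!\ge(\log n)^c$, so $n$ is as large as we wish. It also gives
\begin{equation}\label{EQ}
Q\le\min(N,\,n!-N),\qquad Q^{10}\le n!.
\end{equation}
For the second inequality, note that $\log Q=O(at\ell)$, which suffices when
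$t\le\sqrt n$. When $t>\sqrt n$ we have $Q\le\La^{4a+4}$, and (\ref{Erange})
suffices. In particular $n^{20t}\le n!$, so $n\ge20t$. Since $\La\ge t\ell$, we
also have $Q^ke^{-\La^2}=o(1)$ for each fixed $k$.

Choose the following switches independently.
\begin{itemize}
\item For $0\le j\le t$ and $m\in\{m_0,m_0/2,\ldots,1\}$, a family $F_{j,m}$ of
$L$ random block switches of depth $j$ and width $m$.
\item For $0\le j\le t$, a family $F_j$ containing $q$ random switches of each
special type of depth $j$.
\item For each maximal element $\mu$ of the complement of $\U$, one {\em spare}
switch $s_\mu=g\kappa_T$, where $T$ has shape $\mu$ and $g$ is uniform.
\end{itemize}
The shapes in the last item have depth at most $t+1$, because
$(n-t-1,t+1)\notin\U$ dominates every partition of depth greater than $t$. By
(R2) we have $\phi(s_\mu)=0$.

Let $y$ be the sum of $|s|$ over all the chosen switches, and let
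$\bar y=\Ex y$. By Lemma~\ref{Lspread},
\begin{equation}\label{Edensity}
\bar y(g)\le Q/n!\quad(g\in S_n),\qquad\mbox{and so}\qquad
\|y\|_1=\|\bar y\|_1\le Q.
\end{equation}
We will use the matrix Chernoff bounds in the following form.

\begin{theorem}[Tropp \cite{tropp}]
\label{Ttropp}
Let $X$ be a sum of independent positive semi-definite $d\times d$ random
matrices of norm at most $\omega$. If $\Ex X\succeq\alpha I$, then
$X\succeq\frac12\alpha I$ except with probability $de^{-\alpha/(8\omega)}$. If
$\Ex X\preceq\alpha I$, then $X\preceq6\alpha I$ except with probability
$d\,2^{-6\alpha/\omega}$. \qed
\end{theorem}

\begin{lemma}
\label{Lsupply}
With probability $1-o(1)$, the following hold for all $j$ and $m$.
\begin{description}
\item[(a)] The chosen switches have disjoint supports.
\item[(b)] $\sum_{s\in F_{j,m}}\phi(s)\phi(s)^\top\succeq\La^{-O(1)}L(m/n)^jI$
on $V_{\ge j}$.
\item[(c)] $\sum_{s\in F_j}\phi(s)\phi(s)^\top\preceq\LO qn^{2t}I$.
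\item[(d)] Some $x_0\in[0,1]^{S_n}$ equals $\frac12$ on all the supports and
satisfies $\|\phi(x_0-p\one)\|\le1$.
\end{description}
\end{lemma}

\begin{proof}
Part (a) fails with probability at most $\sum_g\bar y(g)^2\le Q^2/n!$. Part (b)
follows from Lemma~\ref{Lblock} and Theorem~\ref{Ttropp}, with
$\alpha/\omega\ge\La^{3a-O(1)}$. For (c), the Cauchy--Schwarz inequality gives
$$\phi(s)\phi(s)^\top\preceq\LO\sum_g|s|(g)\,\phi(g)\phi(g)^\top.$$
By Lemma~\ref{Lspread} and (\ref{Enorm}), the sum in (c) has expectation at
most $\LO qn^{2t}I$. Its terms have norm at most $\LO n^{2t}$, so
Theorem~\ref{Ttropp} applies with $\alpha/\omega\ge q$.

For (d), put $w_0=\bar y+E(y-\bar y)$, so that $\phi(w_0)=\phi(y)$. For fixed
$g$,
$$n!\,\bigl(w_0(g)-\bar y(g)\bigr)=\sum_s(Y_s-\Ex Y_s),\qquad
Y_s=\ipr{\phi(g)}{\phi(|s|)}.$$
The $Y_s$ are independent, and $|Y_s|\le\LO n^{2t}$. By Cauchy--Schwarz,
(\ref{Enorm}) and (\ref{Edensity}),
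$$\sum_s\Ex Y_s^2\le\LO\sum_h\bar y(h)\ipr{\phi(g)}{\phi(h)}^2\le\LO Qn^{2t}.$$
Call $g$ {\em bad} if $|w_0(g)|>2Q/n!$. By Bernstein's inequality this has
probability at most $2\exp(-\La^{4a-O(1)})$. By Markov's inequality, with
probability $1-o(1)$ the proportion of bad permutations is at most $Q^{-5}$.

Let $w$ be obtained from $w_0$ by putting zero at the bad permutations and on
the supports. The supports cover a proportion at most $Q^{-9}$ of $S_n$. For
every $g$ we have $n!|w_0(g)|\le Q+2Qn^{2t}\le3Q^2$. Hence
$\|w-w_0\|_1\le6Q^{-3}$, and $\|\phi(y-w)\|\le1$. Now take
$$x_0=p\one+({\textstyle\frac12}-p)(y-w).$$
By (a), this equals $\frac12$ on the supports. Elsewhere its entries are within
$Q/n!$ of $p$, so they lie in $[0,1]$ by (\ref{EQ}). \qed
\end{proof}

\section{An iterative construction}
\label{Sec:construct}

For a random vector $X$, let $\|X\|_\psi$ be the infimum of those $\sigma>0$
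for which $\Ex\exp(\ipr Xu^2/\sigma^2)\le2$ for every unit vector $u$. This is
the subgaussian norm~\cite{vershynin}. It satisfies the triangle inequality
with no assumption of independence, and $\|AX\|_\psi\le\|A\|\,\|X\|_\psi$ for a
fixed linear map $A$. A constant vector has $\|X\|_\psi=O(\|X\|)$. A real
random variable satisfies
$$\Pr(|X|\ge z)\le2\exp(-z^2/\|X\|_\psi^2).$$
A bound on $\|X\|_\psi$ that holds conditionally on every possible past also
holds unconditionally.

\begin{theorem}[Bansal, Dadush, Garg and Lovett \cite{bdgl}]
\label{Twalk}
Given vectors $v_1,\ldots,v_k$ of norm at most $1$ and $\eta\in[-1,1]^k$, a
randomized polynomial-time algorithm produces $\xi\in\{\pm1\}^k$ such that
$X=\sum_i(\xi_i-\eta_i)v_i$ satisfies $\Ex e^{\ipr Xu}\le e^{20\|u\|^2}$ for
all $u$. \qed
\end{theorem}

In particular $\|X\|_\psi=O(1)$. After rescaling, vectors of norm at most
$\omega$ give $\|X\|_\psi=O(\omega)$. After an affine change of variables, the
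theorem rounds real coefficients to neighbouring integers. By concatenating
rescaled vectors, it handles two lists of vectors with the same coefficients at
once. We refer to each of these operations as {\em rounding}.

\medskip\noindent
{\em Proof of the existence statement in Theorem~\ref{Tmain}.}
Assume the divisibility conditions, and fix switches as in
Lemma~\ref{Lsupply}. We modify a vector $x$, starting from $x_0$, and we write
$e=\phi(x-p\one)$ for its current error. To {\em set} a switch $s$ to $\xi_s$
is to add $\frac12\xi_ss$ to $x$. If $\xi_s=\pm1$, this turns the entries on
its support into zeros and ones. Some steps may {\em fail}. We then continue
with real values in place of signs, so that all the estimates below hold
without conditioning on success.

First round the entries of $x_0$ outside the supports to $0$ or $1$, using the
vectors $\phi(g)$. By (\ref{Enorm}), we then have $\|e\|_\psi=O(n^t)$. Next we
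perform rounds $j=0,\ldots,t$. We claim that at the start of round $j$,
\begin{equation}\label{Einv}
e\in V_{\ge j},\qquad\|e\|_\psi\le\LO qn^t.
\end{equation}
This holds for $j=0$. In each step below, the bound on the new error is
independent of the bound on the incoming error, so the implied constants do not
accumulate.

\medskip\noindent
{\em Setting the block switches.}
Take $m=m_0,m_0/2,\ldots,1$ in turn. Suppose that
\begin{equation}\label{Estep}
e\in V_{\ge j},\qquad\|e\|_\psi\le\LO qn^t(m/n)^{j/2}.
\end{equation}
For $m=m_0$ this follows from (\ref{Einv}). Let $\Sigma$ be the operator on
$V_{\ge j}$ in Lemma~\ref{Lsupply}(b), and put
$$\eta_s=-2\ipr{\Sigma^{-1}\phi(s)}{e}\qquad(s\in F_{j,m}).$$
Then $\frac12\sum_s\eta_s\phi(s)=-e$. By Lemmas~\ref{Lblock}
and~\ref{Lsupply}(b),
$$\|\eta_s\|_\psi\le\LO qn^{2t}/L\le\La^{-1},$$
so $\Pr(|\eta_s|>1)\le2e^{-\La^2}$. If some $|\eta_s|>1$, the step fails and we
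put $\xi=\eta$. Otherwise we round $\eta$ to signs $\xi$, using the vectors
$\phi(s)$. Set each $s\in F_{j,m}$ to $\xi_s$. In both cases the new error
satisfies
\begin{equation}\label{Enew}
e={\textstyle\frac12}\sum_{s\in F_{j,m}}(\xi_s-\eta_s)\phi(s),\qquad
\|e\|_\psi\le\LO n^t(m/n)^{j/2}.
\end{equation}
This gives (\ref{Estep}) for the next width.

When $m=1$, each $s$ has a type $\theta_s$, and we round using both the vectors
$\phi(s)$ and the vectors $R\theta_s$. Define
$$u=-{\textstyle\frac12}\sum_{s\in F_{j,1}}(\xi_s-\eta_s)R\theta_s .$$
This is a real combination of special types. By (\ref{Enew}) and
Lemma~\ref{Lspecial},
\begin{equation}\label{Eu}
\beta_j(u)=-\beta_j(x-p\one),\qquad\|u\|_\psi\le\LO.
\end{equation}

\medskip\noindent
{\em Passing to integer coefficients.}
Suppose that no step has failed. We show that $\beta_j(x-p\one)$ is integral.
Imagine setting all the remaining switches to signs, with $q/2$ of each sign
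within every type in $F_j$. This would turn $x$ into a 01-vector. It would not
change $\beta_j(x)$, because $\beta_j$ vanishes on the spare switches and on
switches of depth greater than $j$. So $\beta_j(x)$ is integral. For
$\mu\in\U_j$, every entry of $\rho_\mu(p\one)$ equals $N/\binom n\mu$, which is
an integer by hypothesis.

By Lemmas~\ref{Lbasis}(a) and~\ref{Lspecial}, there is an integer combination
$z^*$ of special types with $\beta_j(z^*)=\beta_j(u)$. By Lemma~\ref{Lspecial}
again, we can write $u-z^*=\sum_i\gamma_iv_i$, where the $v_i$ are integer
relations among special types of norm at most $\LO$. Round the $\gamma_i$ to
integers $\gamma_i'$ using the vectors $v_i$, and put
$z=z^*+\sum_i\gamma'_iv_i$. If an earlier step has failed, put $z=u$ instead.
We have $\|z-u\|_\psi\le\LO$, so (\ref{Eu}) gives
\begin{equation}\label{Ez}
\beta_j(z)=-\beta_j(x-p\one),\qquad\|z\|_\psi\le\LO.
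\end{equation}

\medskip\noindent
{\em Setting the special switches.}
For $s\in F_j$ of type $\theta$, put $\eta_s=2z_\theta/q$. By (\ref{Ez}),
$\Pr(|\eta_s|>1)\le2e^{-\La^2}$. If some $|\eta_s|>1$, or if an earlier step
has failed, then this step fails and we put $\xi=\eta$. Otherwise, for each
$\theta$ independently, we give the $q$ switches of type $\theta$ a uniformly
random vector of signs with sum $2z_\theta$. This is possible because $q$ is
even and $z_\theta$ is an integer with $|z_\theta|\le q/2$.

Set each $s\in F_j$ to $\xi_s$. In both cases this adds $\beta_j(z)$ to
$\beta_j(x)$. By (\ref{Ez}) and (\ref{Ebeta}), the new error lies in
$V_{\ge j+1}$.

Conditionally on the past, $\xi-\eta$ consists of independent blocks with mean
zero and Euclidean norm at most $2\sqrt q$. Hoeffding's lemma gives
$\|\xi-\eta\|_\psi=O(\sqrt q)$. Also $\|\eta\|_\psi\le\LO$ by (\ref{Ez}). Hence
Lemma~\ref{Lsupply}(c) yields
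$$\Bigl\|\sum_{s\in F_j}\xi_s\phi(s)\Bigr\|_\psi\le\LO qn^t.$$
Together with (\ref{Enew}), this proves (\ref{Einv}) for $j+1$.

\medskip\noindent
{\em Setting the spare switches.}
After round $t$ we have $e\in V_{\ge t+1}=0$. There are at most $Q$ switches,
so the probability that any step fails is at most $2Qe^{-\La^2}=o(1)$. Fix an
outcome with no failure.

Setting the spare switches does not change $e$. Their shapes are pairwise
incomparable, so (R2) shows that $E_\mu s_{\mu'}$ is non-zero exactly when
$\mu=\mu'$. We can therefore choose their signs so that $E_\mu x\ne0$ for every
maximal element $\mu$ of the complement of $\U$.

Now $x$ is the indicator vector of a set $D$, and
$\rho_\mu(x)=\rho_\mu(p\one)$ for all $\mu\in\U$. Taking $\mu=(n)$ gives
$|D|=N$, and the other shapes give $\U\subseteq\U(D)$. If $\la\notin\U$, then
$\la\isdom\mu$ for some maximal $\mu\notin\U$. As $\mu\ne(n)$, we have
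$E_\mu(x-p\one)=E_\mu x\ne0$. So $\rho_\la(x-p\one)\ne0$ by (R1), and $D$ is
not $\la$-transitive. \qed

\section{An algorithm}
\label{Sec:algorithm}

We now prove the last assertion of Theorem~\ref{Tmain}. The tabloids, types,
relations and switches used above number at most $Q^{O(1)}\le N^{O(1)}$. The
proofs in Section~\ref{Sec:column} produce the required expansions and
relations by explicit formulas and rational linear algebra. The steps of the
Gram--Schmidt walk depend only on the inner products of its input vectors. The
vectors $\phi(v)$ therefore enter only through the rational numbers
$$\ipr{\phi(v)}{\phi(v')}=\sum_{\mu\in\U}f_\mu\,
{\rm tr}\bigl(\Pi_\mu\,\rho_\mu(v)^\top\rho_\mu(v')\bigr),$$
where $\Pi_\mu$ is the orthogonal projection of $M^\mu$ onto $S^\mu$. These are
computed from matrices of order at most $n^t$. The spare switches are handled
in the same way, with matrices of order at most $n^{t+1}$.

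Only the initial rounding of $x_0$ involves all of $S_n$. If $n!\le N^{10}$,
this also takes time $N^{O(1)}$. Suppose instead that $n!>N^{10}$. The vector
$\bar y$ is an explicit combination of $\one$ and the indicator vectors
described in the proof of Lemma~\ref{Lspread}. So $\bar y(g)$ and
$\rho_\mu(\bar y)$, and hence $x_0(g)$ for any given $g$, can be computed in
time $N^{O(1)}$.

Sample $N^4$ independent uniform permutations. Form $x_1$ by putting $\frac12$
on the supports of the switches and adding weight $n!\,x_0(g)/N^4\le2N^{-3}$
for each sampled $g$ outside the supports. Then $x_1\in[0,1]^{S_n}$ with
probability $1-o(1)$, since the samples are distinct with that probability.
Also $\Ex x_1=x_0$, and
$$\Ex\|\phi(x_1-x_0)\|^2\le N^4\cdot4N^{-6}\cdot n^{2t}=o(1).$$
So with probability $1-o(1)$ we have $\|\phi(x_1-p\one)\|\le2$. The
construction may then start from $x_1$, whose support has size $O(N^4)$.

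Each run succeeds with probability $1-o(1)$, and its output can be checked by
computing the matrices $\rho_\mu(x)$. Repeating until success takes expected
time $N^{O(1)}$. \qed

\section{Consequences and examples}
\label{Sec:eg}

The first consequence is the improvement of Theorem~\ref{Tklp}.

\begin{corollary}
\label{Csmall}
If $\la$ has depth $t\ge1$, then $S_n$ contains a $\la$-transitive set of size
at most $3n^{2t}(t\log n)^{ct}$.
\end{corollary}

\begin{proof}
Let $B$ be the right side of (\ref{Erange}). If $n!\le3B$, take $S_n$ itself.
Otherwise choose a multiple $N$ of $n!/(n-t)!$ with $B\le N\le2B$. It is
divisible by $\binom n\mu$ whenever $\dep(\mu)\le t$. Apply
Theorem~\ref{Tmain} to the filter $\{\mu:\mu\dom\la\}$. \qed
\end{proof}

\begin{example}
Fix $t$ and let $n$ be large. Take $\U$ to consist of all partitions of depth
at most $t$. For every integer $r$ with
$n^t(\log n)^{O(t)}\le r\le(n-t)!/2$, we obtain a set containing exactly $r$
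permutations from any ordered $t$-tuple of distinct points to any other.
\end{example}

\begin{example}
Fix $t\ge2$ and take $\U=\{(n-i,i):0\le i\le t\}$. For large $n$ we obtain
$t$-homogeneous sets of size $n^{2t+o(1)}$ that are not even $2$-transitive.
For groups, by contrast, $t$-homogeneity implies $t$-transitivity when
$5\le t\le n/2$~\cite{livwag}.
\end{example}

\section{Open questions}
\label{Sec:open}

We end with three problems that the argument leaves unresolved.

(1) For fixed $t\ge4$, the least size of a $t$-transitive set lies between
$n!/(n-t)!$ and $n^{2t+o(1)}$. What is the correct exponent? Our method spends
at least one switch on each linear constraint, so it cannot go below $2t$. A
permutation carries about $n\log n$ bits, which suggests, as a heuristic only,
that probabilistic methods might reach $2t-1$.

(2) Is there a deterministic construction of comparable size? One would
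especially like to compute the image of a given point under a given member of
the set in time polynomial in $t\log n$.

(3) Ernst and Schmidt~\cite{ernstschmidt} and Klawuhn and
Schmidt~\cite{klawuhnschmidt} proved Livingstone--Wagner theorems for subsets
of finite general linear groups and of wreath products. Does
Theorem~\ref{Tmain} have analogues in those groups, with a threshold close to
the number of independent constraints?

\end{document}
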